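\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A duality-free convergence proof for the split Bregman reconstruction of conductivity from minimal interior data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the alternating split Bregman algorithm for the weighted least gradient problem
\[\min\Big\{\int_\Omega a|\nabla v|:\ v\in H^1(\Omega),\ v|_{\partial\Omega}=f\Big\},\]
which arises in conductivity imaging. Moradifam, Nachman and Timonov proved its weak convergence for non-negative $a\in L^2(\Omega)$ and $f\in H^{1/2}(\partial\Omega)$, whenever a minimizer exists. We give a short, self-contained proof of their full theorem that uses neither a duality theorem nor the theory of monotone operators. The iterates are bounded by means of one orthogonality relation and the triangle inequality. A solution of the dual problem, which is the starting point of the earlier proofs, is obtained here as a by-product. The argument also covers inexact Poisson solves, and shows that the current is recovered strongly in $L^2$.
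\end{abstract}

\section{Introduction}

Boundary measurements determine the electrical conductivity of a body only in a very unstable way, and hybrid imaging methods therefore supplement them with interior data. In Current Density Impedance Imaging one applies a voltage $f$ on the boundary of a body $\Omega$ and measures the magnitude $|J|$ of the resulting current $J=-\sigma\nabla v$ inside. Nachman, Tamasan and Timonov \cite{NTT} showed that the potential $v$ solves
\begin{equation}\label{P}
\min\Big\{\int_\Omega a|\nabla v|\,dx:\ v\in H^1(\Omega),\ v|_{\partial\Omega}=f\Big\}
\end{equation}
with $a=|J|$. Once $v$ is known, the conductivity is $\sigma=|J|/|\nabla v|$.

Throughout, $\Omega\subset\R^n$ is a bounded region, $a\in L^2(\Omega)$ is non-negative, and $u_f\in H^1(\Omega)$ is any extension of $f\in H^{1/2}(\partial\Omega)$. The boundary condition means that $v-u_f\in H^1_0(\Omega)$. We set $w/|w|=0$ where $w=0$. Moradifam, Nachman and Timonov \cite{MNT} proposed to solve (\ref{P}) by the following version of the method of Goldstein and Osher \cite{GO}.

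\bigskip
{\bf Algorithm 1 (Alternating split Bregman algorithm)}

\medskip
Choose $\lambda>0$ and $b^0,d^0\in(L^2(\Omega))^n$. For $k\ge0$:
\begin{enumerate}
\item Find $u^{k+1}\in H^1_0(\Omega)$ with $\Delta u^{k+1}=\nabla\cdot(d^k-b^k)$.
\item With $w=\nabla u^{k+1}+\nabla u_f+b^k$, put
\[d^{k+1}=\max\Big\{|w|-\frac a\lambda,0\Big\}\frac{w}{|w|}-\nabla u_f.\]
\item Put $b^{k+1}=b^k+\nabla u^{k+1}-d^{k+1}$.
\end{enumerate}

Our purpose is to give a simpler proof of their main result, \cite[Theorem 1.1]{MNT}.

\begin{theorem}\label{main}
Assume that (\ref{P}) has a minimizer. Then, for every choice of $u_f$, $\lambda$, $b^0$ and $d^0$, the sequences $b^k$, $d^k$ of Algorithm 1 converge weakly in $(L^2(\Omega))^n$ to some $\hat b$, $\hat d$, and $u^k$ converges weakly in $H^1_0(\Omega)$ to some $\hat u$. One has
\begin{equation}\label{sum}
\sum_{k=0}^\infty\|\nabla u^{k+1}-d^k\|^2<\infty,
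\end{equation}
so that $\nabla u^{k+1}-d^k\to0$ strongly. The function $\bar u=\hat u+u_f$ is a minimizer of (\ref{P}), $\hat d=\nabla\hat u$, $\nabla\cdot\hat b=0$, and
\begin{equation}\label{bhat}
\hat b=\frac a\lambda\,\frac{\nabla\bar u}{|\nabla\bar u|}\quad\hbox{a.e. in }\ \Omega\setminus\{\nabla\bar u=0,\ a\ne0\}.
\end{equation}
\end{theorem}

For the imaging problem we deduce the following. Its conclusion about $b^k$ sharpens \cite[Theorem 1.2]{MNT}, where the convergence is weak.

\begin{theorem}\label{current}
Let $\sigma$ be a positive measurable function and let $v\in H^1(\Omega)$, $v|_{\partial\Omega}=f$. Suppose that $J=-\sigma\nabla v$ is square integrable and divergence free, and let $a=|J|$. Then $v$ is a minimizer of (\ref{P}), and $b^k\to-J/\lambda$ strongly in $(L^2(\Omega))^n$. If $v$ is the only minimizer, then $u^k+u_f\rightharpoonup v$ and $d^k+\nabla u_f\rightharpoonup\nabla v$.
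\end{theorem}

\begin{remark}
The existence of a minimizer is a standing assumption in \cite{MNT}. It cannot be omitted from Theorem \ref{main}, whose conclusion implies it. Uniqueness is not assumed in that theorem; for conditions which ensure it see \cite{NTT,MNTa}.
\end{remark}

The proof in \cite{MNT} first obtains a solution of the dual problem from the Fenchel--Rockafellar theorem, and computes a conjugate functional and its subdifferential. It then uses Setzer's identification \cite{Se} of Algorithm 1 with Douglas--Rachford splitting, and applies the convergence theorems of Lions and Mercier \cite{LM} and Svaiter \cite{S1}. Simpler proofs of Svaiter's theorem are given in \cite{B,S2}; both rest on a demiclosedness principle for maximal monotone operators. One may instead regard the algorithm as Spingarn's method of partial inverses \cite{Sp,EB}, or use a Lyapunov function as in \cite{COS,BBC}. Each of these routes measures the distance from the iterates to a primal--dual solution, and so needs a separate theorem to provide one.

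Our approach is to measure the distance to a primal solution only. This distance need not decrease. However, step 3 telescopes and $|b^k|\le a/\lambda$, so the triangle inequality bounds its net increase (Lemma \ref{triangle}). This observation takes the place of the whole analysis of the dual problem. The splitting theory is replaced by the expansion of a single inner product (Lemma \ref{energy}).

Several ingredients are known. Lemma \ref{energy} is an exact form of the Fej\'er inequality behind the works just cited. The reading of steps 2 and 3 as a truncation appears in \cite{JZZ}. The passage to the limit in a product of weakly convergent sequences is of the kind used in \cite{B}, and the uniqueness argument for cluster points is Opial's \cite{O}. Closest to Lemma \ref{triangle} are the averaged estimates of Shefi and Teboulle \cite{ST} for Lipschitz objectives, and those of Ryu, Liu and Yin \cite{RLY}, who work without a saddle point. Those estimates control objective values in finite dimensions. We have not seen such an estimate used in place of duality to prove convergence of the iterates. None of these results is assumed below: we use only the Poincar\'e inequality and elementary properties of Hilbert space.

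The paper is organized as follows. Section 2 derives three properties of the iterates. Theorems \ref{main} and \ref{current} are proved in Section 3. Section 4, which is not needed for them, allows errors in the Poisson equations.

\section{The basic estimates}

Dividing $a$ by $\lambda$ does not change the minimizers of (\ref{P}), so we assume from now on that $\lambda=1$. Let $H=(L^2(\Omega))^n$, with inner product $\ip{\cdot}{\cdot}$ and norm $\|\cdot\|$. By the Poincar\'e inequality, $\nabla$ is an isomorphism of $H^1_0(\Omega)$ onto a closed subspace $V$ of $H$. Its orthogonal complement $V^\perp$ consists of the divergence free fields. Put
\[g=\nabla u_f,\qquad F(d)=\int_\Omega a|d+g|\,dx\quad(d\in H).\]
Problem (\ref{P}) is then to minimize $F$ on $V$.

Whenever $|b|\le a$ a.e., the pointwise Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\ip{d+g}{b}\le F(d),
\end{equation}
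with equality if and only if
\begin{equation}\label{eq}
b=a\,\frac{d+g}{|d+g|}\quad\hbox{a.e. on }\{d+g\ne0\}.
\end{equation}
We say that $b$ \emph{calibrates} $d$ if $|b|\le a$ a.e. and equality holds in (\ref{CS}). In that case, subtracting (\ref{CS}) for another field $d'$, we get
\begin{equation}\label{sub}
\ip{d-d'}{b}\ge F(d)-F(d')\quad\hbox{for all }d'\in H.
\end{equation}

\begin{lemma}\label{cal}
For every $k\ge1$, $b^k$ calibrates $d^k$.
\end{lemma}
{\bf Proof.} Let $k\ge0$ and let $w$ be as in step 2. By step 3, $b^{k+1}=w-(d^{k+1}+g)$. Where $|w|\le a$, we have $d^{k+1}+g=0$ and $b^{k+1}=w$. Elsewhere $d^{k+1}+g$ is a positive multiple of $w$, and $b^{k+1}=aw/|w|$. \hfill$\Box$

\medskip
The next lemma is the substitute for duality.

\begin{lemma}\label{triangle}
Let $d^*$ minimize $F$ on $V$, and let $C=\int_\Omega a(a+|b^0|)\,dx$. Then
\[\sum_{k=1}^N\ip{d^k-d^*}{b^k}\ge-C\quad\hbox{for all }N\ge1.\]
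\end{lemma}
{\bf Proof.} Summing step 3 gives $\sum_{k=1}^N\nabla u^k=\sum_{k=1}^Nd^k+b^N-b^0$. Since the mean of $\nabla u^1,\dots,\nabla u^N$ lies in $V$, and $|b^N|\le a$,
\[NF(d^*)\le\int_\Omega a\,\Big|\sum_{k=1}^N(d^k+g)+b^N-b^0\Big|\,dx\le\sum_{k=1}^NF(d^k)+C.\]
It remains to note that $F(d^k)-F(d^*)\le\ip{d^k-d^*}{b^k}$ by (\ref{sub}). \hfill$\Box$

\medskip
Now put $z^k=d^k+b^k$ and $r^k=d^k-\nabla u^{k+1}$. Step 3 says that $z^{k+1}=z^k-r^k$, and step 1 says that
\begin{equation}\label{orth}
d^k-r^k\in V,\qquad b^k-r^k\in V^\perp.
\end{equation}

\begin{lemma}\label{energy}
Let $d\in V$, $b\in V^\perp$ and $z=d+b$. Then
\begin{equation}\label{id1}
\ip{d^k-d}{b^k-b}=\ip{z^{k+1}-z}{r^k},
\end{equation}
and consequently
\begin{equation}\label{id2}
\|z^{k+1}-z\|^2+\|r^k\|^2+2\ip{d^k-d}{b^k-b}=\|z^k-z\|^2.
\end{equation}
\end{lemma}
{\bf Proof.} By (\ref{orth}),
\[0=\ip{d^k-d-r^k}{b^k-b-r^k}=\ip{d^k-d}{b^k-b}-\ip{z^k-r^k-z}{r^k},\]
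which is (\ref{id1}). For (\ref{id2}), take the squared norm of $z^k-z=(z^{k+1}-z)+r^k$. \hfill$\Box$

\section{Convergence analysis}

{\bf Proof of Theorem \ref{main}.}

\medskip
\emph{(i) The iterates are bounded.} Let $d^*$ minimize $F$ on $V$. Sum (\ref{id2}) with $(d,b)=(d^*,0)$ over $1\le k\le N$. By Lemma \ref{triangle},
\begin{equation}\label{bound}
\|z^{N+1}-d^*\|^2+\sum_{k=1}^N\|r^k\|^2\le\|z^1-d^*\|^2+2C.
\end{equation}
This proves (\ref{sum}) and shows that $z^k$ is bounded. Since $|b^k|\le a$ for $k\ge1$, the sequences $b^k$ and $d^k=z^k-b^k$ are bounded too.

\medskip
\emph{(ii) If $(d,b)$ is a weak cluster point of $(d^k,b^k)$, then $d\in V$, $b\in V^\perp$, and $b$ calibrates $d$.} The first two claims follow from (\ref{orth}), because $r^k\to0$. The bound $|b^k|\le a$ passes to the weak limit, as one sees by testing against $b\,1_{\{|b|>a\}}$. Next, (\ref{id1}) for the pair $(0,0)$ gives
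\[\ip{d^k}{b^k}=\ip{z^{k+1}}{r^k}\to0.\]
Let $c=a(d+g)/|d+g|$. By (\ref{CS}) and Lemma \ref{cal},
\[\ip{d^k+g}{c}\le F(d^k)=\ip{d^k}{b^k}+\ip{g}{b^k}.\]
Passing to the limit along a subsequence that converges weakly to $(d,b)$, we obtain $F(d)\le\ip{g}{b}=\ip{d+g}{b}$. Thus equality holds in (\ref{CS}).

\medskip
\emph{(iii) There is only one weak cluster point.} Let $(d,b)$ be one, and put $z=d+b$. For $k\ge1$, adding the inequalities (\ref{sub}) for the calibrated pairs $(d^k,b^k)$ and $(d,b)$ gives $\ip{d^k-d}{b^k-b}\ge0$. By (\ref{id2}), $\|z^k-z\|$ is non-increasing for $k\ge1$, and so it converges. If $(d',b')$ is another cluster point and $z'=d'+b'$, it follows that
\[2\ip{z^k}{z-z'}=\|z^k-z'\|^2-\|z^k-z\|^2+\|z\|^2-\|z'\|^2\]
converges. Computing its limit along the two subsequences gives $\ip{z}{z-z'}=\ip{z'}{z-z'}$, that is, $z=z'$. Since $V\cap V^\perp=\{0\}$, we have $(d,b)=(d',b')$.

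\medskip
The bounded sequence $(d^k,b^k)$ therefore converges weakly to a pair $(\hat d,\hat b)$ with the properties in (ii). In particular $\nabla\cdot\hat b=0$, and $\hat d=\nabla\hat u$ for some $\hat u\in H^1_0(\Omega)$. As $\nabla u^{k+1}=d^k-r^k\rightharpoonup\nabla\hat u$, we have $u^k\rightharpoonup\hat u$. For $d'\in V$, (\ref{sub}) gives
\[F(\hat d)-F(d')\le\ip{\hat d-d'}{\hat b}=0,\]
so $\bar u$ is a minimizer. Finally, (\ref{bhat}) follows from (\ref{eq}) where $\nabla\bar u\ne0$, and from $|\hat b|\le a$ where $a=0$. \hfill$\Box$

\begin{remark}\label{dual}
The dual problem in \cite{MNT} is to maximize $\ip{g}{b}$ over $b\in V^\perp$ with $|b|\le a$. For every such $b$,
\[\ip{g}{b}=\ip{\hat d+g}{b}\le F(\hat d)=\ip{g}{\hat b}.\]
Hence $\hat b$ (or $\lambda\hat b$, before normalization) solves the dual problem, and there is no duality gap.
\end{remark}

{\bf Proof of Theorem \ref{current}.} Dividing $\sigma$ by $\lambda$, we may again take $\lambda=1$. The field $-J\in V^\perp$ calibrates $d^*=\nabla v-g\in V$, so $v$ is a minimizer by (\ref{sub}), and Theorem \ref{main} applies. Since
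\[\ip{d^*+g}{\hat b}=\ip{\hat d+g}{\hat b}=F(\hat d)=F(d^*),\]
$\hat b$ also calibrates $d^*$. By (\ref{eq}), $\hat b=-J$ where $\nabla v\ne0$. Elsewhere $a=0$, and both fields vanish. Now $\|b^k\|\le\|J\|$ for $k\ge1$, and so
\[\|b^k+J\|^2\le2\|J\|^2+2\ip{b^k}{J}\to0.\]
If the minimizer is unique then $\bar u=v$, which gives the last assertion. \hfill$\Box$

\section{Approximate alternating split Bregman algorithm}

The same proof yields the stability theorem of \cite[Section 4]{MNT}. Write $u^{k+1}_{ex}$ for the exact solution in step 1. Suppose that steps 2 and 3 are carried out instead with some $u^{k+1}\in H^1_0(\Omega)$, and let $e^k=\nabla u^{k+1}-\nabla u^{k+1}_{ex}$.

\begin{theorem}
If (\ref{P}) has a minimizer and $A=\sum_k\|e^k\|<\infty$, then the conclusions of Theorem \ref{main} and Remark \ref{dual} hold for the approximate algorithm.
\end{theorem}
{\bf Proof.} Lemmas \ref{cal} and \ref{triangle} did not use the Poisson equation, so they remain valid. With $r^k=d^k-\nabla u^{k+1}_{ex}$, the relations (\ref{orth}) hold and $z^k-r^k=z^{k+1}-e^k$. Hence Lemma \ref{energy} holds with $z^{k+1}-e^k$ in place of $z^{k+1}$, and (\ref{id2}) gives
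\begin{equation}\label{id3}
\|z^{k+1}-z\|^2+\|r^k\|^2+2\ip{d^k-d}{b^k-b}\le\|z^k-z\|^2+2\|e^k\|\,\|z^{k+1}-z\|.
\end{equation}
The right side of (\ref{bound}) thus increases by at most $2AM_N$, where $M_N=\max_{1\le k\le N+1}\|z^k-d^*\|$. Since $M_N$ is non-decreasing, this implies
\[M_N^2\le\|z^1-d^*\|^2+2C+2AM_N.\]
So $M_N$ is bounded, and $r^k$ and $\nabla u^{k+1}-d^k=e^k-r^k$ are square summable. Part (ii) goes through with $\ip{d^k}{b^k}=\ip{z^{k+1}-e^k}{r^k}\to0$. In part (iii), (\ref{id3}) bounds the increments of the non-negative sequence $\|z^k-z\|^2$ from above by a summable sequence, so it still converges. The rest of the proof is unchanged. \hfill$\Box$

\subsection*{Conclusion}

The convergence of Algorithm 1 follows from three properties of its steps. The Poisson equation is an orthogonality relation, the shrinkage makes $b^k$ calibrate $d^k$, and the update of $b^k$ telescopes. No dual solution has to be known in advance: the iteration constructs one, and in the imaging problem it is the current, up to sign.

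\end{document}
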